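# Exact radiation from massless monopole clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Yang-Mills-Higgs equations for an expanding massless monopole cloud. For any compact gauge group, every BPS cloud that screens a point magnetic source gives an exact solution, which starts on the moduli space trajectory and ends as a pulse of non-Abelian radiation. The waveform is the static cloud profile with the radius inverted. The pulse carries all of the kinetic energy, and its spectrum has the infrared pole of bremsstrahlung. For the SO(5) cloud we prove that slowly expanding initial data stay close to this solution for all time. We then prove, without symmetry assumptions, that smooth monopoles follow the point-source solutions on any finite time interval as the core shrinks, with an error of order the square root of the core radius.

## I. Introduction

Electric-magnetic duality [1] exchanges the gauge bosons of ${\cal N}=4$ Yang-Mills theory with monopoles. If the unbroken gauge group is non-Abelian, some gauge bosons are massless. Their magnetic partners appear classically as clouds of non-Abelian field around massive monopoles [2,3]. A cloud is static and a gauge boson moves at the speed of light, so it is not obvious how one can represent the other.

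The simplest example has SO(5) broken to SU(2) × U(1), with a massive simple root $\boldsymbol\beta$ and a massless one $\boldsymbol\gamma$. Outside the core of radius $m_W^{-1}$, the SU(2) fields are [2]
$$
A_i^b=\epsilon_{bim}\hat x_m\frac{1-w}{r},\qquad \phi^b=\hat x_b\frac{1-w}{r},\qquad w=\frac{r}{r+a}. \tag{1}
$$
We have scaled the coupling $e$ out of the fields. The cloud size $a$ has the moduli space Lagrangian $g^2\dot a^2/8\pi a$, where $g=4\pi/e$ [3]. A cloud with kinetic energy $E$ should then grow as $a=kt^2$, with $k=2\pi E/g^2$. This becomes superluminal at $a_c=g^2/8\pi E$, however small $E$ is.

Chen, Guo and Weinberg [4] studied this breakdown. They assumed that the moduli space approximation holds near the core, reduced the exterior problem to one wave equation, and found numerically that the cloud turns into a wavefront. Chen [5] joined the moduli space wave function for $a<a_c$ to a spherical wave for $a>a_c$, and argued that the cloud is the dual of infrared bremsstrahlung. Later work includes simulations of clouds with electric charge [6] and the matching of monopole states to dual multiplets [7]. Stuart's justification of the moduli space approximation [8] concerns an Abelian unbroken group. We know of no analytic solution or proof describing the passage from cloud to radiation.

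We provide both. Section II gives the exact solution and its spectrum for any gauge group. Section III proves that it governs the initial value problem of [4]. Section IV derives the point-source description from the smooth theory, so that no assumption about the fields near the core is needed. All our results are classical. They establish the classical part of the picture in [5], and they do not prove the quantum duality.

Two of our tools are old. The conformal substitution $r\to r/(t^2-r^2)$ was applied to the Prasad-Sommerfield monopole by Mecklenburg and O'Brien [9]. The conformal charge was used to prove decay of Yang-Mills fields by Glassey and Strauss [10]. What is special about a cloud is that its fields vanish at infinity, so its conformal image can be joined to the vacuum across the light cone.

## II. Massless monopole clouds as radiation pulses

We begin with SO(5) and a pointlike core. If $w$ in (1) is allowed to depend on $t$ and $r$, the field equations become [4]
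$$
w_{tt}-w_{rr}=\frac{2w^2(1-w)}{r^2}. \tag{2}
$$
We will see that this has the exact solution
$$
w_*=\frac{r}{r+k(t^2-r^2)}\quad (r<t),\qquad w_*=1\quad(r\ge t). \tag{3}
$$
In other words, the moduli space prediction becomes exact when $kt^2$ is replaced by $k(t^2-r^2)$.

To treat a general compact group, we take $D=\partial+[A,\cdot\,]$ and work in temporal gauge. For SU(2), the basis with $[t_a,t_b]=\epsilon_{abc}t_c$ is orthonormal. Define
$$
{\cal A}=(A,\phi),\qquad {\bf P}={\bf B}-D\phi,\qquad \Psi=(\partial_t{\cal A},{\bf P}).
$$
The energy above the BPS bound is $E=\frac1{2e^2}\int|\Psi|^2d^3x$. This remains the appropriate energy in the presence of a point source [11]. The linearization of ${\bf P}$ and its adjoint are
$$
{\cal D}(\delta A,\delta\phi)=D\times\delta A-D\delta\phi+[\phi,\delta A],\qquad
{\cal D}^\dagger{\bf P}=(D\times{\bf P}-[\phi,{\bf P}],\,D\cdot{\bf P}).
$$
The field equations consist of Gauss's law and
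$$
\partial_t\Psi=L_{\cal A}\Psi,\qquad L_{\cal A}=\begin{pmatrix}0&-{\cal D}^\dagger\\ {\cal D}&0\end{pmatrix}. \tag{4}
$$

Consider fields in the semisimple part $\mathfrak k$ of the unbroken algebra, with $A_t=A_r=0$. Write ${\cal A}=q/r$ and $q=(c,h)$. Here $c$ is a connection on the unit sphere, with covariant derivative $D_S$ and curvature $F_S$. Then
$$
r{\bf P}={\cal R}\Big(q_r-\frac{{\cal W}(q)}r\Big),\qquad {\cal W}(q)=(-\hat x\times D_Sh,\ h+F_S), \tag{5}
$$
where ${\cal R}(c,h)=\hat x\times c-\hat x h$ preserves norms. The field equations take the form
$$
q_{tt}-q_{rr}=\frac{{\cal N}(q)}{r^2},\qquad D_S\cdot c_\mu+[h,h_\mu]=0\quad(\mu=t,r), \tag{6}
$$
where ${\cal N}$ involves only angular derivatives.

By a *cloud* we mean a solution $q_0(\rho)$ of the Bogomolny equation $\rho\,\partial_\rho q_0={\cal W}(q_0)$ with two properties:

- It is smooth on the sphere and in $\rho/(1+\rho)\in[0,1]$.
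- It vanishes at $\rho=\infty$.

The value $q_D=q_0(0)$ obeys ${\cal W}(q_D)=0$, so it is a Dirac monopole, which the cloud screens completely. The static cloud of size $a$ is $q_0(r/a)$. No spherical symmetry is assumed.

In (1) we have $q_0=q_D/(1+\rho)$ and $|q_D|^2=3$. Embedding this solution through any $su(2)\subset\mathfrak k$ gives examples in other groups.

Put
$$
N(\rho)=\int_{S^2}|\rho\,\partial_\rho q_0|^2,\qquad I=\int_0^\infty N\,d\rho .
$$
The moduli space Lagrangian for the size is $I\dot a^2/2e^2a$, and $I=4\pi$ for SO(5).

**Theorem 1.** *Let $q_0$ be a cloud and $k>0$. For $t>0$ define*
$$
q(t,r)=q_0\!\left(\frac{r}{k(t^2-r^2)}\right)\quad(r<t),\qquad q=0\quad(r\ge t). \tag{7}
$$

*(i) This solves the field equations for $r>0$, in the distributional sense across $r=t$, and has the source $q_D$ at the origin.*

*(ii) Its energy is $E=2kI/e^2$, exactly the kinetic energy of the moduli space motion $a=kt^2$.*

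*(iii) All of this energy is radiated. At retarded time $u=t-r>0$, the radiation field is*
$$
q_\infty(u)=\lim_{r\to\infty}q=q_0\!\left(\frac1{2ku}\right). \tag{8}
$$

*(iv) The spectrum has the soft limit*
$$
\lim_{\omega\to0}\frac{dE}{d\omega}=\frac1{\pi e^2}\int_{S^2}|q_D|^2. \tag{9}
$$

*Proof.* Let $\rho$ be the argument of $q_0$ in (7) and $\sigma=\ln\rho$, with primes denoting $\partial_\sigma$. We have
$$
\sigma_t=-\frac{2t}{t^2-r^2},\qquad \sigma_r=\frac1r+\frac{2r}{t^2-r^2},\qquad
\sigma_t^2-\sigma_r^2=-\frac1{r^2},\qquad \sigma_{tt}-\sigma_{rr}=\frac1{r^2}.
$$
Hence $q_{tt}-q_{rr}=-(q_0''-q_0')/r^2$. The static choice $\sigma=\ln r$ gives the same expression, so the first equation of (6) holds. Both constraints are multiples of the static radial constraint, so they hold too.

Since ${\cal W}(q_0)=q_0'$, Eq. (5) gives
$$
r\,\partial_t{\cal A}=-\frac{2t\,q_0'}{t^2-r^2},\qquad r{\bf P}=\frac{2r\,{\cal R}q_0'}{t^2-r^2}. \tag{10}
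$$
The field $q$ is continuous at $r=t$, while $\Psi$ has a finite jump there. The delta functions in (4) cancel provided that, just inside the cone,
$$
{\bf P}=-\hat x\times\dot A+\hat x\dot\phi,\qquad \dot A=\hat x\times{\bf P},\qquad \dot\phi=\hat x\cdot{\bf P}.
$$
The first condition is (10) at $r=t$. The other two follow from it because $\dot A$ is tangential. For the same reason Gauss's law has no delta function. This proves (i).

At fixed $t$ we have $d\rho=(t^2+r^2)\,dr/k(t^2-r^2)^2$. Thus (10) gives $e^2E=2k\int N\,d\rho$, which is (ii).

At fixed $u$, $\rho\to1/2ku$ as $r\to\infty$. The energy reaching null infinity is
$$
\frac1{e^2}\int_0^\infty du\int_{S^2}|\partial_uq_\infty|^2=\frac1{e^2}\int_0^\infty\frac{N\,du}{u^2}=\frac{2kI}{e^2},
$$
which is (iii). By Parseval's theorem,
$$
\frac{dE}{d\omega}=\frac1{\pi e^2}\int_{S^2}\Big|\int_0^\infty e^{i\omega u}\,\partial_uq_\infty\,du\Big|^2 .
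$$
The function $\partial_uq_\infty$ is bounded and is $O(u^{-2})$ at infinity. Its integral is $q_D$, and (iv) follows. ∎

For later use, the bound $|q_0'|\le C\rho/(1+\rho)^2$ in (10) gives
$$
|\Psi|\le\frac{Ckt}{[r+k(t^2-r^2)]^2}\le C\Big(\frac1{kt^3}+\frac kt\Big). \tag{11}
$$
The last step holds because the bracket is concave in $r$, so it is smallest at $r=0$ or $r=t$.

For SO(5), Eq. (7) is (3). The radius at which $w_*=1/2$ is
$$
r_{1/2}=\frac{\sqrt{1+4k^2t^2}-1}{2k}.
$$
This is motion with constant proper acceleration $2k$, and the moduli space law $kt^2$ is its nonrelativistic limit. The local cloud size differs from $kt^2$ by the fraction $r^2/t^2$ at all times. This explains why the approximation was seen in [4] to remain accurate well behind the front. The full spectrum is
$$
\frac{dE}{d\omega}=\frac{3g^2}{4\pi^2}\left|\int_0^\infty\frac{e^{i\omega s/2k}}{(1+s)^2}\,ds\right|^2,\qquad k=\frac{2\pi E}{g^2}. \tag{12}
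$$
The number of soft quanta is therefore $(3g^2/4\pi^2)\,d\omega/\omega$, independent of $E$. This is the form of a bremsstrahlung spectrum, with the magnetic coupling in place of the electric one. Moreover, (8) can be inverted, so the radiation determines the whole static cloud.

The constant $I$ also fixes the effect of a Higgs mass $m_\phi$. Let $n=\int_{S^2}\langle h,F_S\rangle$. The Bogomolny equation gives $h'=h+F_S$ and $F_S'=-D_S^2h$, so that $N=\partial_\rho(\rho n)+\int_{S^2}|h|^2$. Integrating, we find $\int|\phi|^2d^3x=Ia$ for a cloud of size $a$. In the moduli space approximation, the Lagrangian for the size is then
$$
\frac I{2e^2}\Big(\frac{\dot a^2}a-m_\phi^2a\Big).
$$
The linear potential found for SO(5) in [5] thus holds for every cloud, and $\sqrt a$ is an oscillator of frequency $m_\phi/2$.

## III. Dynamics of slowly expanding clouds

We next ask whether an ordinary slow cloud evolves into the pulse (3). Give the SO(5) cloud a size $a_0$ and a velocity $\dot a_0>0$. We choose the origin of time and the unit of length so that its moduli space trajectory is $a=t^2$. Then $k=1$, the initial time is $t_0=\dot a_0/2$, and $a_0=t_0^2$. The data for (2) are
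$$
w=\frac r{r+a_0},\qquad w_t=-\frac{\dot a_0\,r}{(r+a_0)^2}\,\zeta(r). \tag{13}
$$
Here $0\le\zeta\le1$ is a smooth cutoff, equal to one for $r\le R$ and zero for $r\ge2R$, with any $R$ in the range $t_0\le R\le t_0^{-1/2}$.

The data of [4] have $\zeta\equiv1$. By causality the two solutions agree for $r+t\le R$. If $R=t_0^{-1/2}$, this region extends far beyond the transition at $t\sim1$.

Define
$$
W=w(1-w),\qquad Q=w_t,\qquad P=w_r-W/r,
$$
so that $E=(6\pi/e^2)\int(Q^2+P^2)\,dr$. Stars denote the same quantities for (3), for which $\int(Q_*^2+P_*^2)\,dr=4/3$. We call a solution *regular* if $w$, $w/r$ and the second derivatives of $w$ are bounded on finite time intervals.

**Theorem 2.** *If $\dot a_0$ is below an absolute constant, the solution with data (13) is regular for all $t\ge t_0$, and*
$$
\sup_{t\ge t_0}\int_0^\infty\big[(Q-Q_*)^2+(P-P_*)^2\big]dr\le C\dot a_0^{1/4} \tag{14}
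$$
*with an absolute constant $C$. The energy left in the region $r<t-U$ tends to zero as $U\to\infty$, uniformly in $t$.*

*Proof.* Steps 1 to 4 give estimates on any interval on which the solution is regular. Step 5 shows that this interval is unbounded. We write $u=t-r$ and $v=t+r$.

*Step 1. Conservation laws.* With $H=1-2w$, Eq. (2) implies
$$
Q_t=P_r+HP/r,\qquad P_t=Q_r-HQ/r. \tag{15}
$$
Using $W_t=HQ$ and $W_r=H(P+W/r)$, one finds that (15) is also satisfied when $(Q,P)$ is replaced by
$$
X=tQ+rP+2W,\qquad Y=tP+rQ. \tag{16}
$$
These both vanish for the solution (3). It follows from (15) that the one-form
$$
\Theta=(X^2+Y^2)\,dr+2XY\,dt=\tfrac12(X+Y)^2dv-\tfrac12(X-Y)^2du
$$
is closed. It is the current of the conformal charge. It is nonnegative on spacelike curves oriented outward, and it vanishes at $r=0$. The same statements for $(Q,P)$ give
$$
\int(Q^2+P^2)\,dr\le\frac4{t_0^2}\int W(t_0,r)^2dr=\frac43. \tag{17}
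$$

Initially $X=2W(1-\zeta)$ and $Y=-2rW\zeta/t_0$, with $0\le W\le t_0^2/r$. Consider a spacelike curve inside the light cone, at times between $t_0$ and $t$. Its past meets the initial slice within $r\le2t$. Stokes' theorem therefore bounds the integral of $\Theta$ over the curve by
$$
K(t)=12\,t_0^2\min(t,R). \tag{18}
$$

*Step 2. The cloud profile barely drifts.* Inside the cone use the coordinates
$$
\rho=\frac r{t^2-r^2},\qquad \tau=\frac t{t^2-r^2},\qquad \tau+\rho=\frac1u,\qquad \tau-\rho=\frac1v .
$$
In these coordinates $w_*=\rho/(1+\rho)$ is static. The difference $f=w-w_*$ obeys
$$
f_\tau=-(tX+rY)=-\tfrac12\,[v(X+Y)+u(X-Y)].
$$
On a curve of constant $\tau$,
$$
\Theta=\tfrac12[v^2(X+Y)^2+u^2(X-Y)^2]\,d\rho\ge f_\tau^2\,d\rho .
$$
Between times $s$ and $t$, the region $\rho\le1/s$ has $0<\tau\le2/s$. Integrating along lines of constant $\rho$, and using the Cauchy-Schwarz inequality and (18), we obtain
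$$
\int_0^{1/s}|f(t)-f(s)|^2\,d\rho\le\frac{4K(t)}{s^2}. \tag{19}
$$

Now fix $t$ and set $s=\min(t,\sqrt{t_0})$. From (18) and $R\le t_0^{-1/2}$,
$$
\frac{K(s)}{t_0^2}\le12\sqrt{t_0},\qquad \frac{K(t)}{s^2}\le12\sqrt{t_0}. \tag{20}
$$
At the initial time $|f|\le r\le t_0$ inside the cone. Applying (19) from $t_0$ to $s$, and again from $s$ to $t$, gives
$$
\int_0^{1/s}f(t)^2\,d\rho\le C\sqrt{t_0}. \tag{21}
$$

*Step 3. Pointwise bounds.* Suppose that a function on $[0,\infty)$ satisfies
$$
\frac{dw}{dx}=\frac{w(1-w)}x+F,\qquad w(0)=0,\qquad \int F^2dx\le\kappa .
$$
We claim two bounds:

(a) $|w(x)|\le3+2\sqrt{\kappa x}$ for all $x$.

(b) If $|w(x_1)|+\sqrt{\kappa x_1}\le\frac14$, then $|w(x)|\le\frac14(x/x_1)^{3/4}+\sqrt{2\kappa x}$ for $x\le x_1$.

Wherever $w>1$ we have $dw/dx\le|F|$, so $w\le1+\sqrt{\kappa x}$. Suppose that $w(x_0)=-M$ with $M>3+2\sqrt{\kappa x_0}$. On $[x_0,2x_0]$ we then have
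$$
-w\ge Z:=\frac M2+\int_{x_0}^x\frac{w^2}{x'}\,dx'.
$$
Thus $dZ/dx\ge Z^2/x$, and $Z$ diverges before $2x_0$ because $2/M<\ln2$. This contradiction proves (a).

For (b), note that $d|w|/dx\ge-|F|$ while $|w|\le\frac12$. Integrating inward from $x_1$ shows that $|w|\le\frac14$ on $(0,x_1]$. There we have $\frac{d}{dx}(x^{-3/4}|w|)\ge-x^{-3/4}|F|$, and a second integration gives (b).

These bounds apply at fixed $t$ in two ways. We may take $x=r$, $F=P$ and $\kappa=4/3$. We may also take $x=\rho$, since (16) gives
$$
\frac{dw}{d\rho}=\frac W\rho+F,\qquad F=\frac{(tY-rX)(t^2-r^2)}{t^2+r^2},\qquad \int F^2d\rho\le K(t).
$$
In particular, (a) and (20) bound $|w|$ by an absolute constant on the set $\Omega=\{r:\rho\le1/s\}$.

*Step 4. The distance in energy.* From (16),
$$
Q+P=\frac{X+Y-2W}v,\qquad Q-P=\frac{X-Y-2W}u. \tag{22}
$$
On $\Omega$ we have $1/v\le1/u\le3/s$ and $|W-W_*|\le C|f|$. Also $dr/u^2\le2\,d\rho$ inside the cone. Subtracting the starred version of (22) and using (20) and (21), we find
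$$
\int_\Omega\big[(Q-Q_*)^2+(P-P_*)^2\big]dr\le C\frac{K(t)}{s^2}+C\int_0^{1/s}f^2d\rho\le C\sqrt{t_0}. \tag{23}
$$

Outside $\Omega$, the integral of $Q_*^2+P_*^2$ is $4\int_{1/s}^\infty W_*^2\,d\rho\le4\sqrt{t_0}$. By (23), the integral of $Q^2+P^2$ over $\Omega$ is therefore at least $\frac43-Ct_0^{1/4}$. By (17), at most $Ct_0^{1/4}$ remains outside $\Omega$. This proves (14).

If $u\ge U\ge\sqrt{t_0}$, then $\rho\le1/2U$ and the point lies in $\Omega$. Equation (22) then gives
$$
\int_{r<t-U}(Q^2+P^2)\,dr\le C\Big(\frac{t_0^2R}{U^2}+\frac1U\Big),
$$
which is the last assertion of the theorem.

*Step 5. The cloud does not collapse.* Put $p=w/r$, and let $S=2p^2(1-w)$ be the right side of (2). With the boundary condition $w(t,0)=0$,
$$
w=w_{\rm free}+\frac12\int_{t_0}^tdt'\int_{|r-(t-t')|}^{r+(t-t')}S(t',y)\,dy. \tag{24}
$$
For short times this is a contraction in the norm $\sup|w|+\sup|p|$. While that norm is finite, $|S_t|\le C|w_t|/r\le C\sup|w_{tr}|$. Differentiating (24) in time and using Gronwall's inequality then bounds $w_{tr}$ and $w_{tt}$, and (2) bounds $w_{rr}$. So it is enough to bound $w$ and $p$ on finite time intervals.

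By (21), at each time there is a $\rho_1\in[\frac1{16},\frac18]$ with $|w(\rho_1)|\le\frac19+Ct_0^{1/4}$. Since $K\le12t_0^{3/2}$, bound (b) applies when $t_0$ is small. It gives $|w|\le C\sqrt\rho$ for $\rho\le\frac1{16}$. This range includes $r\le t_0^2/32$, where $\rho\le2r/t_0^2$. For larger $r$ we use (a) with $x=r$. Altogether $|w|\le C'\sqrt r$ for all $r$, with $C'$ depending only on $t_0$.

It follows that $|S|=2|pW|/r\le C'(1+r^{-1/2})|p|$. For any $d>0$ we have $r^{-1}\int_{|r-d|}^{r+d}y^{-1/2}dy\le4d^{-1/2}$. Hence (24) gives
$$
\sup|p(t)|\le C'+C'\int_{t_0}^t\big[1+(t-t')^{-1/2}\big]\sup|p(t')|\,dt'.
$$
The kernel is integrable, so $p$ is bounded on finite intervals. Then $S=2p^2-2p\,w^2/r$ is bounded, and (24) bounds $w$. ∎

In the limit of small initial velocity, the waveform thus depends on $a_0$ and $\dot a_0$ only through the energy, apart from a shift in time.

## IV. Clouds around smooth monopole cores

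So far the massive monopole has been a point. We now restore its core and its massive fields. The gauge group is arbitrary, the perturbations need not be symmetric, and we keep the units $k=1$.

Take a smooth BPS monopole ${\cal A}^{\rm core}$ whose non-Abelian charge is unscreened. We assume that for $r\ge1$, in a suitable gauge,
$$
{\cal A}^{\rm core}={\cal A}_{\rm ab}+q_D/r+O(r^{-2}). \tag{25}
$$
Here ${\cal A}_{\rm ab}$ consists of the Higgs expectation value and a Dirac monopole in the center of the unbroken algebra, so it commutes with $\mathfrak k$.

For SO(5) we can use the Prasad-Sommerfield solution [12] embedded along $\boldsymbol\beta$. Its charge is the central coroot $\boldsymbol\beta^*+\boldsymbol\gamma^*$ minus $\boldsymbol\gamma^*$, and the remainder in (25) is exponentially small. For SU(4) broken to U(1) × SU(2) × U(1), we can use two commuting embeddings along the outer simple roots.

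The rescaled solution ${\cal A}^{\rm core}_\delta(x)=\delta^{-1}{\cal A}^{\rm core}(x/\delta)$ has core radius $\delta\sim m_W^{-1}$. Its remainder in (25), which we call $Z_\delta$, is $O(\delta/r^2)$ for $r\ge\delta$.

Let ${\cal A}_p$ and $\Psi_p$ be a point-source solution from Theorem 1 or Theorem 2 with the same $q_D$, and put $\eta={\cal A}_p-q_D/r$. On each interval $[t_0,T]$ with $t_0>0$, the quantities $r|\eta|$ and $b(t)=\sup|\Psi_p|$ are bounded. For Theorem 1 this follows from (11). For Theorem 2 it follows from regularity, since $Q/r=p_t$ and $P/r=p_r+p^2$.

Let $\chi$ be a smooth function of $r/\delta$, equal to zero for $r\le\delta$ and one for $r\ge2\delta$. We measure the distance of a smooth solution from the glued field $\bar{\cal A}={\cal A}_\delta^{\rm core}+\chi\eta$ by
$$
y=\|\Psi-\chi\Psi_p\|,\qquad z=\|{\cal A}-\bar{\cal A}\|+\delta^{1/2},
$$
where the norms are those of $L^2({\mathbb R}^3)$.

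**Theorem 3.** *Every smooth solution in temporal gauge obeys*
$$
(y+z)(t)\le C_T\,(y+z)(t_0),\qquad t_0\le t\le T, \tag{26}
$$
*with $C_T$ independent of $\delta\le1$. For the solutions (7) one may take $C_T=\exp[C(t_0^{-1/2}+T^{1/2})]$. There exist global smooth solutions with $(y+z)(t_0)=O(\delta^{1/2})$.*

*Proof.* The operator $L_{\cal A}$ is formally antisymmetric and is affine in ${\cal A}$. The field ${\cal A}_{\rm ab}$ commutes with $\Psi_p$. Subtracting the two versions of (4) therefore gives
$$
(\partial_t-L_{\cal A})(\Psi-\chi\Psi_p)=[L_{\cal A},\chi]\Psi_p+\chi\,(L_{\cal A}-L_{{\cal A}_{\rm ab}+{\cal A}_p})\Psi_p. \tag{27}
$$
On $r\ge\delta$ we have
$$
{\cal A}-{\cal A}_{\rm ab}-{\cal A}_p=({\cal A}-\bar{\cal A})+Z_\delta-(1-\chi)\eta .
$$
Each of $\nabla\chi$, $Z_\delta$ and $(1-\chi)\eta$ has norm $O(\delta^{1/2})$ on this region. So the right side of (27) has norm at most $Cbz$. The large Higgs expectation value enters only the antisymmetric operator on the left, which is why the estimate is uniform in $\delta$.

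The energy inequality for weak solutions of symmetric hyperbolic systems [13], together with $\partial_t\bar{\cal A}=\chi\,\partial_t{\cal A}_p$, now gives
$$
\dot y\le Cbz,\qquad \dot z\le y
$$
in integrated form. These hold first on truncated backward light cones, with constants independent of the cone, and hence on all of space. Gronwall's inequality proves (26).

For the solutions (7), Eq. (11) gives $b\le C\theta^2$ with $\theta=t^{-3/2}+t^{-1/2}$. Since $\theta$ decreases, $\frac d{dt}(y+\theta z)\le C\theta\,(y+\theta z)$. Integrating gives the stated $C_T$.

It remains to construct the data. At $t_0$, the field $\eta$ is bounded and $\Psi_p$ has compact support. Both the core and the Dirac monopole satisfy ${\bf P}=0$. Hence ${\bf P}(\bar{\cal A})-\chi{\bf P}_p$ is a sum of terms of the schematic forms
$$
\nabla\chi\,\eta,\qquad \chi[Z_\delta,\eta],\qquad (\chi^2-\chi)[\eta,\eta],
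$$
each of norm $O(\delta^{1/2})$. We obtain ${\cal A}(t_0)$ by smoothing $\bar{\cal A}$ near $r=t_0$, with an arbitrarily small change in $H^1$.

Let $V_0=\chi\,\partial_t{\cal A}_p$. Its gauge field part is tangential, so its violation of Gauss's law is the commutator of $V_0$ with ${\cal A}-{\cal A}_{\rm ab}-{\cal A}_p$. This has fixed compact support, and so has $L^{6/5}$ norm $O(\delta^{1/2})$. Choose a smooth, compactly supported $V$ with $\|V-V_0\|\le\delta^{1/2}$. For any compactly supported gauge parameter $\lambda$, the Kato and Sobolev inequalities give $\|\lambda\|_{L^6}\le C\|D\lambda\|$. Therefore
$$
|\langle V,(D\lambda,[\phi,\lambda])\rangle|\le C\delta^{1/2}\,\|(D\lambda,[\phi,\lambda])\| .
$$
The orthogonal projection of $V$ onto the closure of these gauge directions thus has norm $O(\delta^{1/2})$. It has the form $(D\lambda,[\phi,\lambda])$ with $\lambda\in L^6$ solving an elliptic equation with smooth coefficients and source, so it is smooth. Subtracting it from $V$ gives an initial velocity that obeys Gauss's law.

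Finally, for any compact group, smooth data obeying Gauss's law have a unique global smooth evolution in temporal gauge. This holds with symmetry breaking and with arbitrary magnetic charge [14]. ∎

We can now combine Theorems 2 and 3. In the smooth SO(5) theory, take a monopole whose cloud expands with a small velocity $\dot a_0$, with data constructed as above from (13). For any fixed $T$,
$$
\limsup_{m_W\to\infty}\ \sup_{t_0\le t\le T}\ \frac{\|\Psi-\Psi_*\|^2}{\|\Psi_*\|^2}\le C\dot a_0^{1/4},
$$
where $\Psi_*$ belongs to the exact solution (3). The same is true of all smooth data whose distance from these tends to zero with $\delta$. For large $T$, all but a small fraction of the kinetic energy is then carried by the non-Abelian pulse with spectrum (12). The share that goes into massive fields or U(1) radiation vanishes as $m_W\to\infty$.

These conclusions require the initial cloud to be much larger than the core, as in [4,5]. At fixed $m_W$ we have not controlled the limit $t\to\infty$. For the solutions (7) with $t_0$ fixed, the error in (26) remains small up to times of order $\ln^2\delta$, long after the cloud has become radiation.
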